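\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\isin}{lsin}
\DeclareMathOperator{\icos}{lcos}
\DeclareMathOperator{\itan}{ltan}
\DeclareMathOperator{\icot}{lcot}
\DeclareMathOperator{\il}{l\ell}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cf}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Lattice Cotangents and the Angles of Lattice Triangles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Karpenkov's theorem describing the triples of
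angles of lattice triangles by continued fractions. The proof uses the
Euclidean identity $\cot A+\cot B=c/h$, read modulo $1$, and the
determinant identity for consecutive convergents. It needs no sails,
broken lines, or winding numbers. It also specifies a cyclic order in
which the conditions of the theorem hold: put an angle with the largest
lattice sine in the middle.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction.}

\subsection{The aim of this paper and earlier work.}
Which triples of angles occur in triangles with vertices in $\mathbb Z^2$,
if angles are compared by affine maps preserving $\mathbb Z^2$?
O.~Karpenkov answered this question in~\cite[Theorem~2.2]{Kar}. One writes
the continued fractions of the three lattice tangents in a row, separated
by the entries $-1$. A triangle exists iff, in some cyclic order, the
resulting fraction vanishes and one further inequality holds. The angles
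then determine the triangle up to scale. Our aim is to prove this theorem
directly from the definitions.

The proof in~\cite[Sections~3 and~4]{Kar} goes through the geometry of
continued fractions (for this subject see the book~\cite{KarBook}). It
extends Klein's sails to more general broken lines, classifies these by
their length-sine sequences, and computes their endpoints. It then
introduces expanded angles with their revolution numbers, normal forms,
and sums. J.~Dolan and O.~Karpenkov~\cite{DK} later found a criterion for
convex $n$-gons with prescribed angles and prescribed \emph{chord
curvatures} of the edges. They use sail diagrams, the theorem on endpoints
of broken lines, and winding numbers. To recover the theorem on triangles
from their criterion one also needs the fact that two of the three
curvatures equal $-1$. Sums of angles are studied further in the recent
preprint of O.~Karpenkov, A.~Pratoussevitch, and R.~Sheppard~\cite{KPS}.
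We have seen only an excerpt of it, and our comparison does not cover it.

\subsection{How the present proof differs.}
We use none of the constructions above. We work with the lattice
\emph{cotangent}, which is the Euclidean cotangent modulo $1$ in suitable
coordinates. For three angles $\alpha$, $\beta$, $\gamma$ put
\begin{equation}\label{uv}
u=\icot\alpha^t+\icot\beta-1,\qquad v=\icot\beta^t+\icot\gamma-1,
\end{equation}
where $t$ interchanges the rays of an angle. Karpenkov's two conditions
turn out to be
\[
u>0 \qquad\text{and}\qquad uv\isin^2\beta=1 .
\]
In a triangle with the longest edge opposite to $\beta$, the numbers
$u\isin\beta$ and $v\isin\beta$ are the two mutually inverse ratios of
the lattice lengths of the other edges. This explains both conditions, and
it also shows how to build the triangle from its angles.

The separate ingredients are classical, and we credit them in
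Remark~\ref{credit}. Our contribution is the reduction of the theorem to
the numbers $u$ and $v$, together with the use of the longest edge.

\subsection{Plan of the paper.}
Section~1 contains the definitions. In Section~2 we state the theorem,
correct a misprint in the original formulas, and prove the second
statement. The first statement is proved in Section~3.

\section{Lattice angles and their trigonometric functions.}

Here we recall the notions of~\cite{Kar} that enter the theorem, and
record what follows at once from the definitions.

\subsection{Angles and triangles.}
A \emph{lattice coordinate system} consists of an origin in $\mathbb Z^2$
and a basis of $\mathbb Z^2$ of either orientation. The \emph{lattice
length} $\il(AB)$ of a segment with lattice endpoints is the greatest
common divisor of the coordinates of $B-A$.

For non-collinear lattice points $A$, $O$, $B$, the \emph{ordinary lattice
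angle} $\varphi=\angle AOB$ (below simply \emph{angle}) is the ordered
pair of rays $OA$, $OB$. Its \emph{transpose} is $\varphi^t=\angle BOA$.
Two angles or two triangles are \emph{lattice-congruent} ($\cong$) if an
affine automorphism of $\mathbb Z^2$ takes one to the other, respecting
the order of the rays or vertices.

The \emph{consecutive angles} of a lattice triangle $\triangle ABC$ are
$\angle CAB$, $\angle ABC$, and $\angle BCA$. For such a triangle we
always write
\[
a=\il(BC),\quad b=\il(CA),\quad c=\il(AB),\quad S=|\det(B-A,\,C-A)| .
\]

\subsection{Lattice sine, cosine, tangent, and cotangent.}
Given an angle $\varphi$, take lattice coordinates with the origin at its
vertex in which the primitive vectors of the first and second rays are
$(1,0)$ and $(q,p)$ with $p>0$. Such coordinates are unique up to the
shears $(x,y)\mapsto(x+ky,y)$, $k\in\mathbb Z$, which replace $q$ by
$q+kp$. So exactly one choice gives $0<q\le p$. We call these coordinates
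\emph{associated} to $\varphi$.

\begin{definition}
In the associated coordinates put
\[
\isin\varphi=p,\qquad \icos\varphi=q,\qquad
\itan\varphi=p/q,\qquad \icot\varphi=q/p .
\]
\end{definition}

Throughout the paper $x\equiv y$ means that $x-y$ is an integer.

\begin{proposition}\label{basic}
{\bf a).} We have $\isin\varphi^t=\isin\varphi$, and both $\icot\varphi$
and $\icot\varphi^t$ lie in the segment $[1/\isin\varphi,\,1]$.\\
{\bf b).} If the rays of $\varphi$ have directions $(1,0)$ and $(x,y)$,
$y>0$, in some lattice coordinates, then $\icot\varphi\equiv x/y$.\\
{\bf c).} We have $\varphi\cong\psi$ iff $\icot\varphi\equiv\icot\psi$.
\end{proposition}

\begin{proof}
a) The number $p$ is the absolute value of the determinant of the two
primitive vectors, and $1\le q\le p$.
b) A shear changes $x/y$ by an integer.
c) The class of $q/p$ modulo $1$ is invariant by construction. It
determines the coprime integers $0<q\le p$, and hence the angle in its
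associated coordinates.
\end{proof}

Since the sine is a determinant of primitive vectors, a triangle with
consecutive angles $\alpha$, $\beta$, $\gamma$ satisfies
\begin{equation}\label{sine}
S=bc\isin\alpha=ca\isin\beta=ab\isin\gamma .
\end{equation}
In particular, $a:b:c=\isin\alpha:\isin\beta:\isin\gamma$.

\subsection{Continued fractions.}
We compute in $\Qbar=\mathbb Q\cup\{\infty\}$, where $1/0=\infty$,
$1/\infty=0$, and adding a rational to $\infty$ or multiplying it by a
nonzero rational gives $\infty$. For integers $m_0,\ldots,m_k$ and
$z\in\Qbar$ put
\[
\cf{z}=z,\qquad
\cf{m_0,m_1,\ldots,m_k,z}=m_0+\frac{1}{\cf{m_1,\ldots,m_k,z}} .
\]
Thus any tail of a continued fraction may be replaced by its value.

By the Euclidean algorithm, each rational not less than $1$ has a unique
expansion $\cf{m_0,\ldots,m_{2n}}$ with an odd number of positive integer
elements. As in~\cite{Kar}, \emph{a lattice tangent written inside the
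brackets stands for the list of elements of this odd expansion}. For
instance, if $\itan\alpha=3/2$ and $\itan\beta=8/3$, then
$\cf{\itan\alpha,-1,\itan\beta}=\cf{1,1,1,-1,2,1,2}$.

\section{Karpenkov's theorem. Proof of the statement on multiples.}

In this section we state the theorem and prove its easier half. A
\emph{multiple} of a triangle is its image under the map
$(x,y)\mapsto(nx,ny)$, where $n$ is a positive integer.

\begin{theorem}[Karpenkov]\label{sum}
{\bf a).} Angles $\alpha_1$, $\alpha_2$, $\alpha_3$ are lattice-congruent
to the consecutive angles of a lattice triangle iff some cyclic shift
$(\alpha,\beta,\gamma)$ of $(\alpha_1,\alpha_2,\alpha_3)$ satisfies the
two conditions

{\rm i)} $\cf{\itan\alpha,-1,\itan\beta}$ is negative, or greater than
$\itan\alpha$, or equal to $\infty$;

{\rm ii)} $\cf{\itan\alpha,-1,\itan\beta,-1,\itan\gamma}=0$.

\noindent
{\bf b).} A lattice triangle with consecutive angles $\alpha$, $\beta$,
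$\gamma$ is lattice-congruent to a multiple of the triangle with vertices
\[
A_0=(0,0),\qquad B_0=(\lambda_2\icos\alpha,\lambda_2\isin\alpha),\qquad
C_0=(\lambda_1,0),
\]
where $\lambda_1=(\isin\beta)/g$, $\lambda_2=(\isin\gamma)/g$, and
$g=\gcd(\isin\alpha,\isin\beta,\isin\gamma)$.
\end{theorem}

We shall see in addition that, if the triangle exists, then i) and ii)
hold for every shift in which $\isin\beta$ is the largest of the three
sines.

\begin{proof}[Proof of Theorem~\ref{sum}b]
By~\eqref{sine} the triple $(a,b,c)$ is proportional to the triple of
sines. So $b=n\lambda_1$ and $c=n\lambda_2$, where $n=\gcd(a,b,c)$. In
the coordinates associated to $\alpha=\angle CAB$ we have $A=(0,0)$,
$C=(b,0)=nC_0$, and $B=(c\icos\alpha,c\isin\alpha)=nB_0$.
\end{proof}

\begin{remark}
Our wording departs from the arXiv text of~\cite{Kar} in two places, and
both changes are forced.

First, the value $\infty$ is not named there in condition i). It has to
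count as greater than $\itan\alpha$: all tangents of the triangle
$(0,0)$, $(1,0)$, $(0,1)$ equal $1$, and $\cf{1,-1,1}=\infty$.

Second, with $L=\lcm(\isin\alpha,\isin\beta,\isin\gamma)$, the numbers
$\lambda_1$ and $\lambda_2$ are printed there as
$L/\gcd(\isin\alpha,\isin\gamma)$ and $L/\gcd(\isin\alpha,\isin\beta)$.
The triangle $(0,0)$, $(1,1)$, $(2,0)$ has sines $1,2,1$ and $S=2$, while
these formulas give a triangle with $S=4$. Replacing $\gcd$ by $\lcm$ in
the denominators gives exactly our values. Indeed, the edge lengths
$a_0$, $b_0$, $c_0$ of $\triangle A_0B_0C_0$ are the sines divided by $g$.
A common divisor of two of them divides the third, since the edge vectors
sum to zero. Hence they are pairwise coprime, $L=ga_0b_0c_0$, and
\[
\frac{L}{\lcm(\isin\alpha,\isin\gamma)}=b_0=\lambda_1,\qquad
\frac{L}{\lcm(\isin\alpha,\isin\beta)}=c_0=\lambda_2 .
\]
\end{remark}

\section{Sums of lattice cotangents. Proof of the existence criterion.}

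We prove one lemma on triangles and one on continued fractions, and then
deduce Theorem~\ref{sum}a. The section ends with a corollary and examples.

\subsection{Two lemmas on lattice cotangents.}

\begin{lemma}\label{cot}
The consecutive angles $\alpha$, $\beta$, $\gamma$ of a lattice triangle
$\triangle ABC$ satisfy
\[
\icot\alpha^t+\icot\beta\equiv\frac{c^2}{S},\qquad
\icot\beta^t+\icot\gamma\equiv\frac{a^2}{S}.
\]
\end{lemma}

\begin{proof}
Take lattice coordinates with $A=(0,0)$, $B=(c,0)$, and $C=(x,h)$, where
$h>0$. Proposition~\ref{basic}b gives $\icot\angle BAC\equiv x/h$. After
reversing the first axis it gives $\icot\angle ABC\equiv(c-x)/h$. The sum
of the right-hand sides is $c/h=c^2/S$. The second formula is the first
one for $\triangle BCA$.
\end{proof}

\begin{lemma}\label{translate}
Let $\alpha$, $\beta$, $\gamma$ be arbitrary angles, and define $u$ and
$v$ by~\eqref{uv}. Then condition {\rm i)} is equivalent to $u>0$, and
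condition {\rm ii)} is equivalent to $uv\isin^2\beta=1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an angle, and let $\cf{m_0,\ldots,m_{2n}}$ be the odd
expansion of $\itan\varphi$. Composing the maps $z\mapsto m_k+1/z$ we get
\[
\cf{\itan\varphi,z}=\frac{pz+r}{qz+s},\qquad\text{where}\quad
\begin{pmatrix}p&r\\q&s\end{pmatrix}=
\begin{pmatrix}m_0&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}m_{2n}&1\\1&0\end{pmatrix}.
\]
The number of factors is odd, so $qr-ps=1$. Thus $p$ and $q$ are coprime
positive integers, and setting $z=\infty$ shows that $p=\isin\varphi$ and
$q=\icos\varphi$. The top row starts as $(m_0,1)$, and each further factor
changes it by $(x,y)\mapsto(m_kx+y,x)$. Hence $0<r\le p$.

The map $(x,y)\mapsto(rx-sy,\,px-qy)$ has determinant $-1$. It takes
$(q,p)$ to $(1,0)$ and $(1,0)$ to $(r,p)$. Therefore
$\icot\varphi^t=r/p$. Now substitute $z=-1+1/w$ in the identity
\[
\frac{qz+s}{pz+r}=\frac qp-\frac{1}{p^2\,(r/p+z)} .
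\]
We obtain, for every $w\in\Qbar$,
\begin{equation}\label{key}
\frac{1}{\cf{\itan\varphi,-1,w}}
=\icot\varphi-\frac{1}{(\icot\varphi^t+1/w-1)\isin^2\varphi}.
\end{equation}

Let $P=\cf{\itan\alpha,-1,\itan\beta}$ and
$Q=\cf{\itan\beta,-1,\itan\gamma}$. By~\eqref{key},
\[
\frac1P=\icot\alpha-\frac{1}{u\isin^2\alpha},\qquad
\frac1Q=\icot\beta-\frac{1}{v\isin^2\beta}.
\]
Condition i) says exactly that $1/P$ is finite and less than
$\icot\alpha$, that is, $u>0$. Condition ii) says that the left-hand side
of~\eqref{key} is $\infty$ for $\varphi=\alpha$ and $w=Q$. This happens
iff
\[
0=\icot\alpha^t+\frac1Q-1=u-\frac{1}{v\isin^2\beta},
\]
that is, iff $uv\isin^2\beta=1$. (For $v=0$ both equations fail.)
\end{proof}

\subsection{Deduction of Theorem~\ref{sum}a from the lemmas.}

\begin{proof}[Proof of Theorem~\ref{sum}a]
\emph{Necessity.} Relabel the vertices of the triangle cyclically so that
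$\isin\beta$ is the largest sine. By~\eqref{sine} this means that $b\ge a$
and $b\ge c$. So by~\eqref{sine} and Proposition~\ref{basic}a,
\[
0<\frac{c^2}{S}\le\frac{bc}{S}=\frac1{\isin\alpha}\le\icot\alpha^t,
\qquad
0<\frac{a^2}{S}\le\frac{ab}{S}=\frac1{\isin\gamma}\le\icot\gamma .
\]
All cotangents lie in $(0,1]$, so both numbers
\[
\icot\alpha^t+\icot\beta-\frac{c^2}{S},\qquad
\icot\beta^t+\icot\gamma-\frac{a^2}{S}
\]
lie strictly between $0$ and $2$. They are integers by Lemma~\ref{cot},
and hence equal $1$. Thus $u=c^2/S>0$, $v=a^2/S$, and
$uv\isin^2\beta=(ac\isin\beta)^2/S^2=1$. By Lemma~\ref{translate}
conditions i) and ii) hold.

\emph{Sufficiency.} Let $(\alpha,\beta,\gamma)$ satisfy i) and ii). By
Lemma~\ref{translate} there are positive integers $a$ and $c$ with
\[
u\isin\beta=c/a,\qquad v\isin\beta=a/c .
\]
Let $B$ be the vertex of $\beta$. Take lattice points $A$ on its first ray
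and $C$ on its second ray with $\il(AB)=c$ and $\il(BC)=a$. Then
$S=ac\isin\beta$, so $c^2/S=u$ and $a^2/S=v$. If $\alpha'$, $\beta$,
$\gamma'$ are the consecutive angles of $\triangle ABC$, then
Lemma~\ref{cot} gives
\[
\icot(\alpha')^t\equiv u-\icot\beta\equiv\icot\alpha^t,\qquad
\icot\gamma'\equiv v-\icot\beta^t\equiv\icot\gamma .
\]
By Proposition~\ref{basic}c we get $(\alpha')^t\cong\alpha^t$, that is,
$\alpha'\cong\alpha$, and also $\gamma'\cong\gamma$. A cyclic relabelling
of the vertices restores the order $\alpha_1,\alpha_2,\alpha_3$.
\end{proof}

\subsection{A corollary and some examples.}
The same argument gives a criterion with no continued fractions and no
choice of a shift.

\begin{corollary}
Angles $\alpha$, $\beta$, $\gamma$ are lattice-congruent to the
consecutive angles of a lattice triangle iff
\[
\icot\alpha^t+\icot\beta\equiv\frac{\isin\gamma}{\isin\alpha\,\isin\beta}
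\quad\text{and}\quad
\icot\beta^t+\icot\gamma\equiv\frac{\isin\alpha}{\isin\beta\,\isin\gamma}.
\]
\end{corollary}

\begin{proof}
In a triangle the right-hand sides equal $c^2/S$ and $a^2/S$
by~\eqref{sine}, so Lemma~\ref{cot} applies. Conversely, repeat the
construction above with $a=\isin\alpha$ and $c=\isin\gamma$. Then
$c^2/S\equiv u$ and $a^2/S\equiv v$, which is all that the comparison of
the angles requires.
\end{proof}

\begin{example}
For the tangents $(3/2,\,8/3,\,1)$ each angle is lattice-congruent to its
transpose. We find $u=1/24$, $v=3/8$, and $uv\isin^2\beta=1$. Here
$c/a=1/3$, and the construction gives $A=(1,0)$, $B=(0,0)$, $C=(9,24)$.
For each of the other two shifts $uv\isin^2\beta=1/4$, so the choice of a
shift matters.

For the tangents $(3,3,3)$ we have $u=v=-1/3$. Condition ii) holds,
condition i) fails, and there is no triangle.
\end{example}

\begin{remark}\label{credit}
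The matrix form of a continued fraction is the classical recursion for
convergents, see~\cite{Khi}. That the cosines of transpose angles are
mutually inverse modulo the sine is also well known, see~\cite{Kar,PP}.
Formula~\eqref{sine} is the sine formula of~\cite{Kar}, and
Theorem~\ref{sum}b is derived from it there as well.

Lemma~\ref{cot} is the Euclidean identity $\cot A+\cot B=c/h$ taken
modulo $1$. The integer $c^2/S-\icot\alpha^t-\icot\beta$ appears
in~\cite[Subsection~4.2]{Kar}, where it is defined by counting lattice
points next to the edge $AB$, and it is the chord curvature of~\cite{DK}.
That two of the three such integers equal $-1$ is a step of the original
proof too, obtained there by contradiction from the theory of sums of
angles. The same integer is familiar from toric surfaces (see~\cite{Ful}
for the general theory). There $c^2/S$ is the self-intersection of the
curve corresponding to $AB$. If both ends of the edge give singular
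points, subtracting the two cotangents gives the self-intersection of its
strict transform on the minimal resolution. These interpretations are not
used above.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DK}
J.~Dolan, O.~Karpenkov, {\it Lattice angles of lattice polygons},
J. Th\'eor. Nombres Bordeaux, v.~37(2025), n.~3, pp.~873--896;
arXiv:2310.01091.

\bibitem{Ful}
W.~Fulton, {\it Introduction to Toric Varieties}, Annals of Mathematics
Studies, v.~131, Princeton University Press, 1993.

\bibitem{Kar}
O.~Karpenkov, {\it Elementary notions of lattice trigonometry},
Math. Scand., v.~102(2008), n.~2, pp.~161--205; arXiv:math/0604129.
Section numbers refer to the arXiv text.

\bibitem{KarBook}
O.~Karpenkov, {\it Geometry of Continued Fractions}, Algorithms and
Computation in Mathematics, v.~26, Springer, 2013; second edition, 2022.

\bibitem{KPS}
O.~Karpenkov, A.~Pratoussevitch, R.~Sheppard, {\it On sums of angles in
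integer geometry}, arXiv:2611.38382 (2026).

\bibitem{Khi}
A.~Ya.~Khinchin, {\it Continued Fractions}, University of Chicago Press,
1964.

\bibitem{PP}
P.~Popescu-Pampu, {\it The geometry of continued fractions and the
topology of surface singularities}, arXiv:math/0506432 (2005).

\end{thebibliography}

\end{document}
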